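\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ess}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\zp}{\bZ_p}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\Si}{\Sigma^\infty}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Homotopy actions of tori and the composition of transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Becker--Gottlieb transfer was recently shown not to respect composition of fibrations. We determine the compact Lie groups $G$ over whose classifying space it nevertheless always does, up to phantom maps: they are exactly the tori. For arbitrary $G$, we show that transfers over $BG$ compose in rational cohomology, and that they compose stably, again up to phantoms, when the lower fibration has simply connected fibers.

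The main tool is a Segal conjecture in degree zero for homotopy actions of a torus on a finite complex. We prove it by the method Carlsson, Douglas, and Dundas used to compute the cohomotopy of the classifying space of a torus. It expresses the transfer as a sum over homotopy fixed points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

The sheets of a tower of covering spaces can be counted one floor at a time, and it is hard to imagine a reasonable way of counting that behaves differently. The Becker--Gottlieb transfer counts the points in the fibers of a map, with the Euler characteristic standing in for cardinality. To a fibration $g\colon Y\to B$ with finitely dominated fibers it assigns a stable map $\tau_g\colon \Si B_+\to\Si Y_+$~\cite{bg,clapp}. If $f\colon X\to Y$ is a second such fibration, then counting one floor at a time is the assertion that
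\begin{equation}\label{eq-compose}
\tau_{gf}\simeq\tau_f\circ\tau_g .
\end{equation}

This is true for smooth bundles of closed manifolds, and for suitable bundles with compact Lie structure group~\cite[IV.7]{lms}. Further sufficient conditions on $f$ and $g$ appear in~\cite{km,ccry}. For general fibrations the question stood for fifty years. Klein, Malkiewich, and Ramzi~\cite{kmr} proved~\eqref{eq-compose} when $B$ is a point, where it says that the Euler characteristic is multiplicative. Then two counterexamples appeared at once. In that of Lehner, Malkiewich, and Naef~\cite{lmn}, the base is a circle and $f$ is a finite covering. That of Naef and Stoll~\cite{ns} is visible in rational cohomology.

The problem that remains is to decide when~\eqref{eq-compose} holds. We look for conditions on the base alone, leaving the fibrations arbitrary; to our knowledge the theorem of Klein, Malkiewich, and Ramzi is the only result of that kind. The present paper settles this part of the problem for the bases over which transfers are most often used, the classifying spaces of compact Lie groups. A fibration over $BG$ is a homotopy action of $G$ on its fiber. Such an action need not come from a finite $G$-complex, so the geometric results do not apply.

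Our method comes from a paper with quite different aims. While studying higher topological cyclic homology, Carlsson, Douglas, and Dundas~\cite{cdd} computed the $p$-adic cohomotopy of the classifying space of a torus. They replace the torus by its finite subgroups $C_{p^l}^{\times n}$, apply the Segal conjecture to each, and take the limit along the Frobenius maps. The summands at a finite stage are indexed by subgroups and sorted by the rank of the quotient. In the limit, those of rank $k$ move up by $k$ dimensions, so degree zero sees only rank zero.

We run this argument with coefficients in a finite complex on which the torus acts up to homotopy. What survives in degree zero is spanned by the homotopy fixed points of the whole torus, and these can be told apart by rational cohomology. We may therefore use several primes to prove an identity between rational classes, and afterwards return to stable homotopy at any prime we like. For other groups the return trip is impossible, and this is the source of our counterexamples.

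\subsection{Results and future directions}

We say that \emph{transfers compose over $B$} if, for all fibrations $X\xrightarrow{f}Y\xrightarrow{g}B$ with finitely dominated fibers, the two sides of~\eqref{eq-compose} agree on every finite subcomplex of $B$. Our main theorem is the following.

\begin{theorem}\label{thm-main}
Let $G$ be a compact Lie group. Transfers compose over $BG$ if and only if $G$ is a torus.

If $G$ is a torus, then~\eqref{eq-compose} holds on all of $BG$ after completion at any prime. If $G$ is not a torus, there is a counterexample in which $f$ is a finite covering.
\end{theorem}

The torus of rank zero gives the theorem of~\cite{kmr}. For the other groups, the failure is confined to torsion and to fibers with fundamental group.

\begin{theorem}\label{thm-general}
Let $G$ be any compact Lie group, and let $X\xrightarrow{f}Y\xrightarrow{g}BG$ be fibrations with finitely dominated fibers.
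\begin{enumerate}
\item[1.] The relation~\eqref{eq-compose} holds in rational cohomology, for this pair and for every pair pulled back from it.
\item[2.] If the fibers of $g$ are simply connected, then~\eqref{eq-compose} holds after completion at any prime, and on every finite subcomplex of $BG$.
\end{enumerate}
\end{theorem}

In particular, the example of Naef and Stoll is not induced from homotopy actions of any compact Lie group.

Theorem~\ref{thm-main} rests on a form of the Segal conjecture. Write $\widehat U$ for the $p$-profinite completion of a space $U$.

\begin{theorem}\label{thm-segal-intro}
Let a torus $T$ act up to homotopy on a finitely dominated space $U$. Then $\pi_0\big((\Si U_+)_p^\wedge\big)^{hT}$ is the free $\zp$-module on the finite set of components of $\widehat U^{hT}$. In this basis the fiberwise transfer of $U_{hT}\to BT$ is
$$\sum_x\chi(x)\,[x],$$
where $\chi(x)$ is the Euler characteristic of the component $x$.
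\end{theorem}

See Theorem~\ref{thm-segal} for the form in which we use this. Besides~\cite{cdd}, we rely on the Smith theory of Lannes~\cite{lannes} and Dwyer--Wilkerson~\cite{dw-smith,dw-methods}. Playing the Segal conjecture against homotopy fixed points of spaces is an old idea; see~\cite{carlsson-sullivan}, and~\cite{bs} for a recent treatment. The reduction to finite coverings in section~\ref{sec-rational} follows the strategy of~\cite{kmr}.

We leave two questions open. Over a torus, we do not know whether the two sides of~\eqref{eq-compose} can differ by a nonzero phantom map. For general $G$, we do not know whether simple connectivity in Theorem~\ref{thm-general} can be weakened, at the prime $p$, to the unipotence condition of section~\ref{sec-unip}.

\section{Transfers and homotopy fixed points}

All limits, fibers, and group actions are meant in the homotopy coherent sense.

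\subsection{The transfer as a trace}\label{sec-trace}

If $U$ is finitely dominated then $\Si U_+$ is dualizable, and the trace of its diagonal is a map $t_U\colon\ess\to\Si U_+$. The same construction in local systems of spectra on $B$ gives the fiberwise transfer $t_g\colon\ess\to\Si_BY_+$, whose colimit over $B$ is $\tau_g$. See~\cite[\S6]{ccry}.

Symmetric monoidal functors preserve traces. Hence transfers commute with base change, and $\tau_g^*(c)$, for an ordinary cohomology class $c$, is the trace of multiplication by $c$ on the fiberwise cochains of $g$. In any multiplicative cohomology theory we have $\tau_g^*(g^*a)=a\cdot\tau_g^*(1)$.

Pushing $t_f$ forward along $g$ gives a map $\Si_BY_+\to\Si_BX_+$, which we also call $t_f$. The fibers of $gf$ are finitely dominated, and we define the \emph{defect} to be
$$\delta=t_{gf}-t_f\circ t_g .$$
Its colimit is the difference between the two sides of~\eqref{eq-compose}. When $B=BG$ we write $X_0$ and $Y_0$ for the fibers of $X$ and $Y$ over $BG$, so that $\delta\in\pi_0(\Si X_{0+})^{hG}$.

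Over a finite subcomplex of $B$, the defect lies in a finitely generated abelian group. So if $\delta$ vanishes after completion at every prime, it vanishes over every finite subcomplex.

\subsection{Profinite spaces}

Fix a prime $p$. Our fibers have arbitrary fundamental groups, and $p$-completion can change the homology of such spaces. We avoid the difficulty by using pro-objects.

A \emph{profinite space} is a pro-object $M=\{M_\alpha\}$ in spaces that have finitely many components and whose homotopy groups are finite $p$-groups, almost all zero. Its mod $p$ cohomology is the colimit of that of the $M_\alpha$, and its underlying space is $|M|=\lim M_\alpha$. Every space $U$ has a completion $\widehat U$ with the same mod $p$ cohomology. We call $M$ \emph{$\fp$-finite} if $H^*(M;\fp)$ is finite dimensional. We use the following standard facts~\cite{morel,lurie}.

\begin{enumerate}
\item[(P1)] A map of profinite spaces inducing an isomorphism on mod $p$ cohomology is an equivalence.
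\item[(P2)] The functor $C^*(-;\fp)$ takes pullbacks of profinite spaces to pushouts of commutative algebras.
\item[(P3)] If $U$ is simply connected and of finite type, then $U\to|\widehat U|$ is a mod $p$ homology equivalence.
\item[(P4)] If $F\to M\to N$ is a fiber sequence of $\fp$-finite profinite spaces and $N$ is connected, then $\chi(M)=\chi(N)\chi(F)$.
\end{enumerate}
The last follows from the Serre spectral sequence, because the pro-$p$ group $\pi_1N$ acts unipotently on $H^*(F;\fp)$.

Put $\ess_p[M]=\lim_\alpha(\Si M_{\alpha+})_p^\wedge$. The terms are connective with finitely generated homotopy over $\zp$, so this limit commutes with homotopy groups and with mod $p$ homology. If $M$ is $\fp$-finite, it follows that $\ess_p[M]$ is a finite $\ess_p$-module with $\pi_0=\zp[\pi_0M]$, and that $\ess_p[-]$ takes products of such spaces to tensor products. We define $C^*(M;\zp)$ as the spectrum of maps from $\ess_p[M]$ to $\zp$.

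If $G$ acts on an $\fp$-finite $M$, the trace of the diagonal is a class $t_M\in\pi_0\ess_p[M]^{hG}$. For $M=\widehat Y_0$ we have $\ess_p[M]=(\Si Y_{0+})_p^\wedge$, and $t_M$ is the completion of $t_g$. For trivial $G$ we have $t_M=\sum_x\chi(x)[x]$, summed over the components. In general, a point $x$ of $|M^{hG}|=|M|^{hG}$ determines a class $[x]\in\pi_0\ess_p[M]^{hG}$.

Let $N$ be an extension of a finite $p$-group by a torus. It contains an increasing sequence of finite $p$-groups $P_l$ whose union $P_\infty$ is dense and meets the torus in its $p$-power torsion~\cite{feshbach,dw-methods}. The fiber of $BP_\infty\to BN$ is a $K(\bZ[1/p]^n,1)$, which is mod $p$ acyclic. Therefore
\begin{equation}\label{eq-approx}
M^{hN}\simeq\lim_l M^{hP_l}
\end{equation}
whenever $N$ acts on a profinite space or a $p$-complete spectrum $M$. When $N$ is a torus we take $P_l$ to be its subgroup of $p^l$-torsion.

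\subsection{Smith theory}

We quote the basic result for a group of order $p$. It combines Lannes's computation of the cohomology of homotopy fixed points~\cite{lannes}, in the profinite form due to Morel~\cite{morel}, with the localization theorem of Dwyer and Wilkerson~\cite{dw-smith}.

\begin{theorem}\label{thm-smith}
Let a group $Z$ of order $p$ act on an $\fp$-finite profinite space $M$. Then $M^{hZ}$ is $\fp$-finite, and the relative Borel cohomology $H^*_Z(M,M^{hZ};\fp)$ is finite dimensional.
\end{theorem}

By induction along a composition series, $M^{hP}$ is $\fp$-finite for every finite $p$-group $P$ acting on $M$. The next statement is a profinite version of results in~\cite{dw-methods}.

\begin{prop}\label{prop-torus-smith}
Let a torus $T$ act on an $\fp$-finite profinite space $M$.
\begin{enumerate}
\item[1.] The map $M^{hT}\to M^{hP_l}$ is an equivalence for large $l$.
\item[2.] The homomorphisms $x^*\colon H^*_T(M;\zp)\to H^*(BT;\zp)$, for $x\in\pi_0M^{hT}$, are linearly independent over $\zp$.
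\end{enumerate}
\end{prop}

\begin{proof}
We may assume $T$ has rank $n>0$. Refine the $P_l$ to a chain $1=H_0\subset H_1\subset\cdots$ with quotients of order $p$, and put $M_i=M^{hH_i}$. The group $Z=H_{i+1}/H_i$ lies in the connected group $T'=T/H_i$, so it acts trivially on the cohomology of $M_i$.

Let $b_j$ and $b'_j$ be the mod $p$ Betti numbers of $M_i$ and $M_{i+1}$. The restriction
$$H^*_Z(M_i;\fp)\to H^*(BZ;\fp)\otimes H^*(M_{i+1};\fp)$$
is an isomorphism in high degrees, and it respects the Serre filtrations. Passing to the quotients of these filtrations gives $\sum_{j\ge k}b'_j\le\sum_{j\ge k}b_j$ for every $k$. Hence $\sum_j(j+1)b_j$ is nonincreasing in $i$, and for large $i$ we have $b_j=b'_j$ for all $j$.

For such $i$, counting dimensions shows that the Serre spectral sequence of $M_i$ has no differentials in high degrees. Multiplication by a generator of $H^2(BZ;\fp)$ is injective on $E_2$, so it has none at all. Thus $H^*_Z(M_i;\fp)$ is free over $H^*(BZ;\fp)$ and the restriction is injective. Its source and target have the same Poincar\'e series, so it is bijective. A lowest nonzero group $H^j(M_i,M_{i+1};\fp)$ would contribute to relative Borel cohomology, so there is none. Now (P1) and~\eqref{eq-approx} give the first claim.

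For the second, let $R=H^*(BT';\zp)$, a polynomial ring on $n$ generators, and let $I=H^*_{T'}(M_i,M_{i+1};\zp)$, a finitely generated $R$-module. By Theorem~\ref{thm-smith} and the Hochschild--Serre spectral sequence, $H^*_{T'}(M_i,M_{i+1};\fp)$ is finitely generated over $H^*(B(T'/Z);\fp)$. The image of that ring in $R/p$ is generated by $n-1$ elements. So $I/pI$ is a torsion $R/p$-module, and $I$ is a torsion $R$-module by Nakayama's lemma at the prime $pR$.

Rationally there is no difference between $T$- and $T'$-equivariant cohomology. Combining finitely many steps, we find that $H^*_T(M,M^{hT};\zp)$ is torsion over $H^*(BT;\zp)$. So for each component $x$ of $M^{hT}$, some nonzero multiple of its idempotent extends to a class $c_x$ on $M$. Then $x^*c_x\ne0$, while $y^*c_x=0$ for $y\ne x$.
\end{proof}

We also need a criterion for an action on a spectrum to be built from finitely many free cells. The use of Steenrod operations here goes back to Serre.

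\begin{lemma}\label{lem-free}
Let a finite $p$-group $W$ act on a finite $\ess_p$-module $E$. Suppose $H^*_Z(E;\fp)$ is finite dimensional for every $Z\subseteq W$ of order $p$. Then $E$ is a finite module over the group ring $\ess_p[W]$.
\end{lemma}

\begin{proof}
Let $V\subseteq W$ be elementary abelian. Then $H^*_V(E;\fp)$ is finitely generated over the polynomial part of $H^*(BV;\fp)$. By the Cartan formula and induction, its annihilator is stable under the reduced powers, or under the squares if $p=2$. By Serre's theorem~\cite{serre}, \cite[\S12]{quillen}, its support is therefore a union of $\fp$-rational subspaces of $V\otimes\overline{\mathbb F}_p$.

A rational line corresponds to a subgroup $Z$ of order $p$. By hypothesis and the Hochschild--Serre spectral sequence, $H^*_V(E;\fp)$ is finitely generated over the polynomial part of $H^*(B(V/Z);\fp)$, whose elements of positive degree vanish on that line. So the support contains no rational line, and $H^*_V(E;\fp)$ is finite dimensional.

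Thus $E\otimes\fp$ is perfect over $\fp[V]$ for every $V$, and so over $\fp[W]$ by Chouinard's theorem~\cite{chouinard}. In particular $\pi_*(\fp\otimes_{\ess_p[W]}E)$ is finite dimensional. The ring $\ess_p[W]$ is connective and its $\pi_0$ is local with residue field $\fp$. Hence $E$ has a cell structure with one free cell for each element of a basis of that vector space.
\end{proof}

\section{The Segal conjecture for homotopy actions}

We first compute $\pi_0\ess_p[M]^{hP}$ for a finite $p$-group $P$, and then pass to the limit over the finite subgroups of a torus. The input is Carlsson's theorem~\cite{carlsson-segal}: for a finite $p$-group $H$, the map from the genuine fixed points of the equivariant sphere spectrum to its homotopy fixed points is a $p$-adic equivalence.

\subsection{Finite $p$-groups}

\begin{prop}\label{prop-finite}
Let a finite $p$-group $P$ act on an $\fp$-finite profinite space $M$.
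\begin{enumerate}
\item[1.] The homotopy groups of $\ess_p[M]^{hP}$ are finitely generated $\zp$-modules. The group $\pi_0$ has a basis of transfers $\tr_H^P[x]$, indexed by conjugacy classes of pairs with $H\subseteq P$ and $x\in\pi_0M^{hH}$.
\item[2.] For $K\subseteq P$ there are jointly injective homomorphisms
$$m_K\colon\pi_0\ess_p[M]^{hP}\to\zp[\pi_0M^{hK}],$$
natural in $M$ and compatible with restriction to subgroups containing $K$. They satisfy $m_K[x]=[x]$ and
$$m_K(\tr_H^Pz)=\sum_{\gamma H\in(P/H)^K}\gamma\cdot m_{\gamma^{-1}K\gamma}(z).$$
\item[3.] We have $m_K(t_M)=\sum_{x\in\pi_0M^{hK}}\chi(x)[x]$.
\end{enumerate}
\end{prop}

\begin{proof}
By a \emph{diagram} we mean a contravariant functor $D$ from the orbit category of $P$ to $\ess_p$-modules. We write $D(H)$ for its value at $P/H$; this has an action of $W_H=N_P(H)/H$. Call $D$ \emph{finite} if it lies in the thick subcategory generated by the representable diagrams. We claim that $D_M(H)=\ess_p[M^{hH}]$ is finite.

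Consider the following condition on a diagram $D$. Its values are finite $\ess_p$-modules, and whenever $H$ has index $p$ in $H'$, the cofiber of $D(H')\to D(H)$ has finite dimensional mod $p$ Borel cohomology for $H'/H$. This condition is preserved by cofibers and retracts. It holds for representables, where the cofiber is spanned by a free $H'/H$-set. It holds for $D_M$ by Theorem~\ref{thm-smith}.

Suppose $D$ satisfies the condition and vanishes outside a family $\mathcal F$ of subgroups, and let $H$ be maximal in $\mathcal F$. Then $D(H')=0$ for $H'\supsetneq H$, so $D(H)$ is a finite $\ess_p[W_H]$-module by Lemma~\ref{lem-free}. Its left Kan extension from the orbit $P/H$ is therefore a finite diagram. That diagram maps to $D$, by an equivalence at $H$, and vanishes on subgroups not subconjugate to $H$. The cofiber satisfies the condition and vanishes outside a smaller family. The claim follows by induction.

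The equivariant suspension spectrum extends to a colimit preserving, symmetric monoidal functor $D\mapsto\widetilde D$ from diagrams to $\ess_p$-modules in genuine $P$-spectra. Its geometric fixed points are $\Phi^H\widetilde D=D(H)$. The tom Dieck splitting~\cite[Ch.~V]{lms} extends by colimits as well, and gives the first of the maps
$$\bigoplus_{(H)}D(H)_{hW_H}\xrightarrow{\ \simeq\ }\widetilde D^P\longrightarrow D(1)^{hP}.$$
The second map is an equivalence for representable $D$ by Carlsson's theorem, hence for all finite $D$. Taking $D=D_M$ proves the first statement.

Define $m_K$ by passing to geometric $K$-fixed points. The formula for $m_K(\tr_H^Pz)$ is the double coset formula. It shows that the $m_K$ are triangular in our basis, with positive integers on the diagonal, so they are jointly injective.

Finally $\widetilde D_M$ is dualizable, and it has a diagonal because $D_{M\times M}\simeq D_M\otimes D_M$. The trace of this diagonal lifts $t_M$. The functor $\Phi^K$ is symmetric monoidal, so it carries that trace to the transfer of $M^{hK}$. This is the third statement.
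\end{proof}

\begin{cor}\label{cor-detect}
Let a compact Lie group $G$ act on an $\fp$-finite profinite space $M$. An element of $\pi_0\ess_p[M]^{hG}$ is zero if its restriction to every finite $p$-subgroup is zero.
\end{cor}

\begin{proof}
Let $T$ be a maximal torus, and let $N\subseteq N_G(T)$ be the preimage of a Sylow $p$-subgroup of $N_G(T)/T$. Restriction to $N$ followed by the transfer is multiplication by a class in $\pi^0(BG;\ess_p)$ of degree $\chi(G/N)$. That degree is prime to $p$, so the class is a unit and the restriction is injective. Now apply~\eqref{eq-approx}. There is no $\lim^1$ term, because the groups $\pi_1\ess_p[M]^{hP_l}$ are compact.
\end{proof}

\subsection{The limit over the finite subgroups of a torus}

This is the step we take from~\cite[\S6]{cdd}. A basis element $\tr_H^{P_l}[x]$ has a rank, that of $P_l/H$, and we show that the elements of positive rank disappear in the limit. In degree zero the reason is the relation between the Frobenius and the Verschiebung, which here are restriction and transfer.

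\begin{theorem}\label{thm-segal}
Let a torus $T$ act on an $\fp$-finite profinite space $M$. The map $x\mapsto[x]$ induces an isomorphism
$$\zp[\pi_0M^{hT}]\cong\pi_0\ess_p[M]^{hT},$$
under which $t_M=\sum_x\chi(x)[x]$. An element $z$ of this group is determined by the homomorphism $z^*\colon H^*_T(M;\zp)\to H^*(BT;\zp)$ that it induces.
\end{theorem}

\begin{proof}
Put $A_l=\pi_0\ess_p[M]^{hP_l}$. As in the last proof, $\pi_0\ess_p[M]^{hT}=\lim_lA_l$. Let $J_l\subseteq A_l$ be the summand of rank zero, which is free on $\pi_0M^{hP_l}$. The $J_l$ form a subtower, and its limit is $\zp[\pi_0M^{hT}]$ by Proposition~\ref{prop-torus-smith}.

The quotient $A_l/J_l$ is generated by transfers from subgroups $H$ of index $p$. Every such $H$ contains $P_{l-1}=pP_l$, so the double coset formula reads
$$\res^{P_l}_{P_{l-1}}\tr_H^{P_l}z=\sum_{\gamma\in P_l/H}\gamma\cdot\res^H_{P_{l-1}}z=p\cdot\res^H_{P_{l-1}}z .$$
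The last equality holds because the action of $\gamma$ on $A_{l-1}$ extends to an action of the connected group $T$. Thus each map in the tower $\{A_l/J_l\}$ lands in the multiples of $p$. Its terms are finitely generated $\zp$-modules, so its limit is zero, and $\lim J_l=\lim A_l$.

The coefficients of a class are read off by $m_{P_l}$ for large $l$. The formula for $t_M$ therefore follows from Proposition~\ref{prop-finite}.3. The final assertion is Proposition~\ref{prop-torus-smith}.2.
\end{proof}

Theorem~\ref{thm-segal-intro} is the case $M=\widehat U$.

\section{Composition of transfers over classifying spaces}

In this section $X\xrightarrow{f}Y\xrightarrow{g}BG$ are fibrations with finitely dominated fibers. For a point $y\in|\widehat Y_0|$, let $i_y\colon F_y\to\widehat X_0$ be the fiber of $\widehat X_0\to\widehat Y_0$ over $y$. If $y$ is a homotopy fixed point of a subgroup, then that subgroup acts on $F_y$.

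\subsection{Unipotent monodromy}\label{sec-unip}

We call $f$ \emph{$p$-unipotent} if, at each base point, $\pi_1Y_0$ acts on the mod $p$ cohomology of the fiber of $f$ through a $p$-group. Let $\mathcal D$ be the category of $p$-complete $\zp$-module spectra with $G$-action. The cochains $A=C^*(Y_0;\zp)$ and $A'=C^*(X_0;\zp)$ are commutative algebras in $\mathcal D$. The following is a form of Eilenberg--Moore convergence; compare~\cite{dwyer}.

\begin{lemma}\label{lem-unip}
Suppose $f$ is $p$-unipotent.
\begin{enumerate}
\item[1.] The $A$-module $A'$ is dualizable in $\mathcal D$, and for $c\in H^*(X;\zp)$ the class $\tau_f^*(c)$ is the trace over $A$ of multiplication by $c$.
\item[2.] Each $F_y$ is $\fp$-finite, and the base change of $A'$ along $y^*\colon A\to\zp$ is $C^*(F_y;\zp)$.
\item[3.] If $y$ comes from a point $w\in Y_0$, then $F_y$ is the completion of $f^{-1}(w)$.
\end{enumerate}
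\end{lemma}

\begin{proof}
Let $V$ be the local system on $Y$ of cochains on the fibers of $f$. Taking sections over $Y_0$ is a lax symmetric monoidal functor $\Gamma$ from $p$-complete local systems on $Y$ to $A$-modules in $\mathcal D$, and $\Gamma(V)=A'$. For any $V'$, consider
\begin{equation}\label{eq-em}
\Gamma(V)\otimes_A\Gamma(V')\to\Gamma(V\otimes V').
\end{equation}
Whether this is an equivalence can be checked mod $p$ and after forgetting the $G$-action. By hypothesis, the restriction of $V/p$ to $Y_0$ is in the thick subcategory generated by the constant system $\fp$. For the constant system, both sides are $\Gamma(V')/p$. So~\eqref{eq-em} is an equivalence, and the same holds with the dual of $V$ in place of $V$. Therefore $\Gamma$ preserves the duality data of $V$ and the traces of its endomorphisms. This is the first statement.

By (P2) we have $C^*(F_y;\fp)\simeq A'\otimes_A\fp$, which is dualizable over $\fp$. This gives the second statement, since an equivalence of $p$-complete modules can be checked mod $p$. For the third, work over $Y_0$ and let $V'$ be the direct image of $\zp$ along $w\colon *\to Y_0$. Then~\eqref{eq-em} identifies $A'\otimes_A\zp$ with the cochains of $f^{-1}(w)$, and we apply (P1).
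\end{proof}

Suppose $f$ is $p$-unipotent and $K\subseteq G$ is a finite $p$-group or a torus. For $y\in\pi_0\widehat Y_0^{hK}$ define
$$\Lambda_K(y)=\sum_{x'\in\pi_0F_y^{hK}}\chi(x')\,[i_y(x')]\ \in\ \bZ[\pi_0\widehat X_0^{hK}].$$
The space $F_y^{hK}$ is the fiber of $\widehat X_0^{hK}\to\widehat Y_0^{hK}$ over $y$. If $x$ is a component lying over $y$, then the $x'$ that map to $x$ are the components of the fiber of $x\to y$. So (P4) gives
\begin{equation}\label{eq-mult}
\sum_{y\in\pi_0\widehat Y_0^{hK}}\chi(y)\Lambda_K(y)=\sum_{x\in\pi_0\widehat X_0^{hK}}\chi(x)[x].
\end{equation}
On fixed points, then, one can count a floor at a time.

\subsection{Simply connected fibers}

\begin{prop}\label{prop-sc}
If $Y_0$ is simply connected, then $\delta$ vanishes after completion at every prime $p$.
\end{prop}

\begin{proof}
By Corollary~\ref{cor-detect} we may assume $G$ is a finite $p$-group $P$. The map $f$ is $p$-unipotent. As $y$ varies over $|\widehat Y_0|$, the classes $(i_y)_*t_{F_y}$ assemble to a $P$-equivariant map
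$$t'\colon(\Si|\widehat Y_0|_+)_p^\wedge\to\ess_p[\widehat X_0].$$
By Lemma~\ref{lem-unip}.3, its restriction to $Y_0$ is $t_f$. By (P3), the maps
$$(\Si Y_{0+})_p^\wedge\to(\Si|\widehat Y_0|_+)_p^\wedge\to\ess_p[\widehat Y_0]$$
are equivalences, so we may identify $t'$ with $t_f$. It follows that for a point $y$ of $\widehat Y_0^{hH}$ we have $t_f\circ[y]=(i_y)_*t_{F_y}$ in $\pi_0\ess_p[\widehat X_0]^{hH}$.

Parts 2 and 3 of Proposition~\ref{prop-finite} now give
$$m_K\big(t_f\circ\tr_H^P[y]\big)=\sum_{\gamma H\in(P/H)^K}\Lambda_K(\gamma y)=\Lambda_K\big(m_K\tr_H^P[y]\big).$$
The classes $\tr_H^P[y]$ span, so $m_K(t_f\circ z)=\Lambda_K(m_Kz)$ for every $z$. Take $z=t_g$. By Proposition~\ref{prop-finite}.3 and~\eqref{eq-mult}, we get $m_K(t_f\circ t_g)=m_K(t_{gf})$. This holds for all $K$, so $\delta=0$.
\end{proof}

This proves Theorem~\ref{thm-general}.2.

\subsection{Rational cohomology over a torus}\label{sec-rational}

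In this subsection $G=T$ is a torus and there is no restriction on $Y_0$. We prove~\eqref{eq-compose} in rational cohomology in three steps.

\begin{lemma}\label{lem-step1}
If $f$ is $p$-unipotent for some prime $p$, then $\tau_{gf}^*=\tau_g^*\tau_f^*$ on $H^*(X;\bQ)$.
\end{lemma}

\begin{proof}
Since $X$ has finite type and $H^*(BT;\bZ)$ injects into $H^*(BT;\zp)$, it is enough to consider $c\in H^*(X;\zp)$. A point $y$ of $\widehat Y_0^{hT}$ gives a map $y^*\colon A\to\zp$ of algebras in $\mathcal D$, and base change along it preserves traces. By Lemma~\ref{lem-unip}, the class $y^*\tau_f^*(c)$ is therefore the trace of multiplication by $i_y^*c$ on $C^*(F_y;\zp)$. By Theorem~\ref{thm-segal} for $F_y$, that trace is $\Lambda_T(y)^*(c)$. Applying the same theorem to $\widehat Y_0$ and $\widehat X_0$, and using~\eqref{eq-mult}, we find
$$\tau_g^*\tau_f^*(c)=\sum_y\chi(y)\Lambda_T(y)^*(c)=\sum_x\chi(x)\,x^*(c)=\tau_{gf}^*(c).\qedhere$$
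\end{proof}

The conclusion no longer mentions $p$, so we can combine different primes. The argument is that of Artin induction.

\begin{lemma}\label{lem-step2}
Let $h\colon\widetilde Y\to Y$ be a principal bundle with finite structure group $\Pi$. Then $\tau_{gh}^*(h^*c)=|\Pi|\,\tau_g^*(c)$ for all $c\in H^*(Y;\bQ)$.
\end{lemma}

\begin{proof}
We write $c$ also for its pullbacks. For $\gamma\in\Pi$, let $\theta(\gamma)\in H^*(BT;\bQ)$ be the trace of $\gamma^*$ composed with multiplication by $c$, acting on the fiberwise rational cochains of $gh$. For a subgroup $\Delta$, let $g_\Delta\colon\widetilde Y/\Delta\to BT$ be the projection. Its fiberwise cochains are the image of the idempotent $|\Delta|^{-1}\sum_{\gamma\in\Delta}\gamma^*$. Hence
\begin{equation}\label{eq-avg}
|\Delta|\,\tau_{g_\Delta}^*(c)=\sum_{\gamma\in\Delta}\theta(\gamma).
\end{equation}

If $\Delta$ is cyclic, then $\widetilde Y\to\widetilde Y/\Delta$ is a tower of regular coverings of prime degree. A regular covering of degree $p$ is $p$-unipotent, and its transfer multiplies $c$ by $p$. Applying Lemma~\ref{lem-step1} on each floor gives $\theta(1)=|\Delta|\,\tau_{g_\Delta}^*(c)$. By~\eqref{eq-avg}, the sum of $\theta$ over the nonidentity elements of any cyclic subgroup is zero.

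By induction on the order, the sum of $\theta$ over the generators of any nontrivial cyclic subgroup is zero. These sets of generators partition $\Pi\setminus\{1\}$. So~\eqref{eq-avg} for $\Delta=\Pi$ reads $|\Pi|\,\tau_g^*(c)=\theta(1)$, as required.
\end{proof}

\begin{prop}\label{prop-rational}
For all $f$ and $g$, we have $\tau_{gf}^*=\tau_g^*\tau_f^*$ on $H^*(X;\bQ)$.
\end{prop}

\begin{proof}
We may assume $Y$ is connected. Choose a prime $p$. The group $\pi_1Y$ acts on the mod $p$ cohomology of the fiber of $f$ through a finite quotient $\Pi$; let $h\colon\widetilde Y\to Y$ be the corresponding covering. Let $\tilde f\colon\widetilde X\to\widetilde Y$ and $\tilde h\colon\widetilde X\to X$ be the pullbacks of $f$ and $h$. Then $\tilde f$ is $p$-unipotent, and
$$|\Pi|\,\tau_{gf}^*c=\tau_{gf\tilde h}^*\tilde h^*c=\tau_{gh}^*\tau_{\tilde f}^*\tilde h^*c=\tau_{gh}^*h^*\tau_f^*c=|\Pi|\,\tau_g^*\tau_f^*c .$$
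The outer equalities are Lemma~\ref{lem-step2}, the second is Lemma~\ref{lem-step1}, and the third is base change.
\end{proof}

\subsection{The return to stable homotopy}

\begin{theorem}\label{thm-torus}
If $G$ is a torus, then $\delta$ vanishes after completion at every prime, and hence over every finite subcomplex of $BG$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-rational}, the defect induces zero on $H^*(X;\bQ)$. Since $H^*(BG;\bZ)$ is torsion free, it induces zero on $H^*(X;\bZ)$, and so on $H^*(X;\zp)=H^*(X;\bZ)\otimes\zp$ for every $p$. By the last assertion of Theorem~\ref{thm-segal}, its $p$-completion is zero.
\end{proof}

\begin{cor}
For any compact Lie group $G$, the image of $\delta$ in $\pi_0C_*(X_0;\bQ)^{hG}$ is zero.
\end{cor}

\begin{proof}
Let $T$ be a maximal torus. Restriction to $T$ is injective on this group, because $\chi(G/T)\neq0$. The restricted class vanishes over each skeleton of $BT$ by Theorem~\ref{thm-torus}. There is no $\lim^1$ term, as the groups over the skeleta are finite dimensional.
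\end{proof}

The defect commutes with base change, so this proves Theorem~\ref{thm-general}.1.

\section{Groups other than tori}

It remains to construct the counterexamples of Theorem~\ref{thm-main}. We will use a complex whose homology is torsion, so that it is invisible rationally, but whose fixed points have nonzero Euler characteristic. We attach it to a space with finite fundamental group in such a way that a covering contains just one homological copy of it.

Let $G$ be a compact Lie group that is not a torus, and let $T$ be a maximal torus. The finite group $N_G(T)/T$ is nontrivial. Choose a prime $p$ and a subgroup $K\subseteq N_G(T)$ containing $T$ with $K/T\cong C_p$. The set $(G/K)^K=N_G(K)/K$ is finite, say of cardinality $r\ge1$. Choose also an integer $q>1$ prime to $p$.

\subsection{A torsion complex over a sphere}

Let $L$ be a nontrivial one-dimensional complex representation of $C_p$, and let $K$ act through $C_p$ on the sphere $S^L$. The fixed points are $0$ and $\infty$. Collapsing an orbit of $p$ meridians leaves $C_{p+}\wedge S^2$. Mapping each of these spheres to $S^L$ with degree one, and the base point to $0$, we get an equivariant map
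$$\phi\colon S^L\to S^L$$
of degree $p$ with $\phi(0)=\phi(\infty)=0$. Define the finite $C_p$-complex
$$J=(S^L\times D^3)\cup_{\phi\times\mathrm{id}}(S^L\times S^2).$$
It projects to $S^L$, and a point of the equator $S^1\subset S^2$ gives a section. We record three properties.

\begin{itemize}
\item If $\Phi$ is a homotopy fiber of $\phi$, the corresponding homotopy fiber of $J\to S^L$ is the join $\Phi*S^2$. This is simply connected, and is naturally the reduced suspension of $\Phi*S^1$.
\item The relative homology $H_*(J,S^L;\bZ)$ is $\fp$, in degree $4$. Indeed it is the double suspension of the relative homology of $\phi$.
\item The part of $J^{C_p}$ lying over $\infty$ is $S^2$, since $\phi$ sends no fixed point to $\infty$.
\end{itemize}

\subsection{The covering}

Let $Q=S^1\cup_qe^2$, with universal cover $\widetilde Q$, so that $\chi(Q)=1$ and $\chi(\widetilde Q)=q$. For a pointed space $U$, the $q$-fold cover of $Q\vee\Sigma U$ is $\widetilde Q$ with $q$ copies of $\Sigma U$ attached. Fix paths in $\widetilde Q$ from the base point to its translates. Pinch $\Sigma U$ into $q$ copies, carry them along these paths to the $q$ sheets, and project to $Q\vee\Sigma U$. Together with the identity of $Q$, this defines a self-map of $Q\vee\Sigma U$ that is natural in $U$.

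Consider the finite $K$-complexes
$$Y'=(Q\times S^L)\cup_{S^L}J,\qquad X'=(\widetilde Q\times S^L)\cup_{S^L}J,$$
where $K$ acts trivially on $Q$ and $\widetilde Q$. The homotopy fibers of $Y'_{hK}\to S^L_{hK}$ have the form $Q\vee\Sigma U$. So the construction above gives a self-map $\nu$ of $Y'_{hK}$ over $S^L_{hK}$, which is the identity on $(Q\times S^L)_{hK}$.

Let $Y$ be the mapping telescope of $\nu$, and let $g$ be the composite $Y\to BK\to BG$. The fundamental group of $Y$ is that of $Q\times S^L_{hK}$. Let $f\colon X\to Y$ be the $q$-fold covering determined by its projection to $\pi_1Q=C_q$.

Write $X_1$ and $Y_1$ for the fibers of $X$ and $Y$ over $BK$. The first stage of the telescope gives a map $Y'\to Y_1$. Choosing one of the $q$ copies of $J$ in the cover of $Y'$ gives a map $X'\to X_1$. Both are $K$-equivariant maps over $S^L$.

\begin{lemma}\label{lem-tel}
The space $Y_1$ is finitely dominated. The maps $Y'\to Y_1$ and $X'\to X_1$ are integral homology equivalences.
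\end{lemma}

\begin{proof}
On $H_*(Y',Q\times S^L)=\fp$ the map $\nu$ is multiplication by $q$, which is invertible. So $Y'\to Y_1$ is a homology equivalence.

The homology of the universal cover of $Y'$, relative to $\widetilde Q\times S^L$, is $\fp[C_q]$. Here $\nu$ acts by the norm element $N$, and $N^2=qN$. Hence $H_*(X_1,\widetilde Q\times S^L)$ is the trivial module $\fp$, generated by the image of $1\in\fp[C_q]$. So $X'\to X_1$ is a homology equivalence.

The trivial module $\fp$ is a summand of $\fp[C_q]$, and so it is perfect over $\bZ[C_q]$. Thus $Y_1$ has fundamental group $C_q$, and the chains of its universal cover $X_1$ form a perfect complex over $\bZ[C_q]$. By Wall's criterion~\cite{wall}, $Y_1$ is finitely dominated.
\end{proof}

The fiber of $g$ is a fibration over $G/K$ with fiber $Y_1$, so it too is finitely dominated. A homology equivalence identifies suspension spectra together with their diagonals. Therefore $t_g$ and $t_{gf}$ are the images of the transfers of the finite $G$-complexes $G\times_KY'$ and $G\times_KX'$.

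\subsection{Detecting the defect}

We need a cohomotopy class that separates the poles of $S^L$. The element $a=2(p-[C_p])$ of the Burnside ring of $C_p$ has underlying degree $0$, and has degree $2p$ on fixed points. It restricts to zero in
$$\pi^0_{C_p}(S(L))=\pi^0(S(L)/C_p)=\bZ\oplus\bZ/2 .$$
By the Mayer--Vietoris sequence there is a class $\xi\in\pi^0_{C_p}(S^L)$ that restricts to $0$ at the pole $0$ and to $a$ at the pole $\infty$. We regard $\xi$ as an element of $\pi^0_K(S^L)=\pi^0_G(G\times_KS^L)$, and we use the same letter for its images in the cohomotopy of $S^L_{hK}$, $Y$, and $X$.

\begin{theorem}\label{thm-counter}
The classes $\tau_{gf}^*(\xi)$ and $\tau_g^*\tau_f^*(\xi)$ differ in $\pi^0(B';\ess_p)$ for some finite subcomplex $B'\subseteq BG$.
\end{theorem}

\begin{proof}
The group $\pi^0(BG;\ess_p)$ is the limit of the corresponding groups of the skeleta, so it suffices to show that the classes differ there. The covering $f$ is pulled back from $BC_q$, which is $p$-adically a point. Hence $\tau_f^*(\xi)=q\xi$ after $p$-completion, and we must show that $\tau_{gf}^*(\xi)\ne q\,\tau_g^*(\xi)$.

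Take finite $p$-groups $P_l\subseteq K$ with dense union. The closed submanifolds $(G/K)^{P_l}$ decrease with $l$, so they stabilize. We can therefore choose $P=P_l$ that surjects onto $K/T$ and satisfies $(G/K)^P=(G/K)^K$. Restrict to $BP$, and apply the homomorphism $m_P\colon\pi^0(BP;\ess_p)\to\zp$ of Proposition~\ref{prop-finite}.

Let $U$ be $X'$ or $Y'$. The transfer of $G\times_KU$, evaluated on $\xi$, is defined in genuine equivariant cohomotopy, where $m_P$ is the degree on geometric fixed points. That functor is symmetric monoidal. So the value of $m_P$ is a sum over the components of $(G\times_KU)^P$, each contributing its Euler characteristic times the fixed point degree of $\xi$ on it.

This fixed set consists of $r$ copies of $U^{C_p}$. The degree of $\xi$ is $0$ on the part over the pole $0$, and is $2p$ on the part over $\infty$. The part over $\infty$ is $\widetilde Q\vee S^2$ for $U=X'$, and $Q\vee S^2$ for $U=Y'$. Hence
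$$m_P\,\tau_{gf}^*(\xi)=2pr\,(q+1),\qquad m_P\big(q\,\tau_g^*(\xi)\big)=2pr\cdot2q .$$
These differ because $q>1$.
\end{proof}

Theorems~\ref{thm-torus} and~\ref{thm-counter} together prove Theorem~\ref{thm-main}.

\end{document}
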